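\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.3in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\ws}{\mathbf{w}}
\newcommand{\zs}{\mathbf{z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\scA}{\mathscr{A}}
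\newcommand{\cCFL}{\mathcal{CFL}}
\newcommand{\cHFL}{\mathcal{HFL}}
\newcommand{\cHFK}{\mathcal{HFK}}
\newcommand{\Co}{[\mathcal{C}o]}
\newcommand{\Tr}{[\mathcal{T}r]}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\opp}{\mathrm{opp}}
\renewcommand{\d}{\partial}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gr}{gr}

\title[Formality of link surgery bimodules]{Formality of the link surgery
bimodules of 2-component L-space links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Zemke and Zhou computed the link surgery bimodule of a 2-component
L-space link from its $H$-function, assuming that the bimodule has a
$U$-equivariant model. In this article, we give a shorter proof of their
theorem. We show that the surgery bimodule is homotopy equivalent to a
projective resolution of an ordinary bimodule over the surgery algebra. The
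proof reduces to the fact that a module made of one $\bF[U]$-tower in each
Alexander grading has no non-split graded self-extensions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Manolescu and Ozsv\'ath \cite{MO} compute the Heegaard Floer homology of
integral surgery on a link $L\subset S^3$ from a hypercube of chain complexes,
whose initial vertex is the \emph{link Floer complex} $\cCFL(L)$ of Ozsv\'ath
and Szab\'o \cite{OSLinks}. Zemke \cite{ZemBordered,ZemExact} encodes this
hypercube using modules over the \emph{surgery algebra} $\cK$, and proves gluing
formulas for these modules. When $L$ has two components, his invariant is a
$DA$-bimodule ${}_{\cK}\cX(L;\scA)^{\cK}$ in the sense of Lipshitz, Ozsv\'ath
and Thurston \cite{LOT}. It depends on an auxiliary choice $\scA$, called an
\emph{arc system}.

This article concerns \emph{L-space links}, which are the links whose
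sufficiently large integral surgeries are all L-spaces. The homology $\cHFL(L)$
of such a link is determined by its $H$-function, and hence by the Alexander
polynomials of $L$ and its sublinks, by work of Gorsky and N\'emethi \cite{GN}.
The complex $\cCFL(L)$ is then determined as well if it is \emph{formal}, that
is, homotopy equivalent to a free resolution of its homology. Formality was
proven by Ozsv\'ath and Szab\'o \cite{OSLens} for L-space knots, by Borodzik,
Liu and Zemke \cite{BLZ} for plumbed L-space links, and by Chen, Zemke and Zhou
\cite{CZZSat} for 2-component L-space links. Hendricks, Stoffregen and Zemke
\cite{HSZ} recently reproved the first and third of these results using $\Ext$
groups, and showed that formality fails for the Borromean rings.

In \cite{CZZ}, Chen, Zemke and Zhou treat the entire surgery bimodule of a
2-component L-space link. They build a candidate ${}_{\cK}\cX^{\alg}(L)^{\cK}$
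from the $H$-function, and identify it with $\cX(L;\scA)$ under the following
condition.

\begin{define}
A $DA$-bimodule over $(\cK,\cK)$ is \emph{$U$-equivariant} if its structure maps
are $\bF[U]$-linear in each algebra input, where $U$ acts on the output through
its $\cK$ factor. We use the same term for morphisms.
\end{define}

\begin{thm}[{\cite[Theorem~1.2]{CZZ}}]\label{thm:main}
Suppose that $L\subset S^3$ is a 2-component L-space link, and that $\scA$ is an
arc system for which $\cX(L;\scA)$ has a $U$-equivariant model. Then
\[
{}_{\cK}\cX(L;\scA)^{\cK}\simeq {}_{\cK}\cX^{\alg}(L)^{\cK}.
\]
\end{thm}

The proof in \cite{CZZ} takes place over a completion of the Koszul dual of
$\cK$, which is a curved $dg$-algebra. Using properties of staircase complexes,
it adjusts the structure map by explicit homotopies at the four vertices of the
surgery square, then along the four edges, and then along the diagonal. An
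equivalence of categories removes the completion.

Our proof makes none of these adjustments. We pass to the total homology
\[
\cN(L)=H_*\big(\cX(L;\scA)\otimes\cK\big),
\]
which is an ordinary bimodule over $\cK$, and prove the following refinement of
Theorem~\ref{thm:main}.

\begin{thm}\label{thm:formal}
Let $L\subset S^3$ be a 2-component L-space link, and let $P$ be a projective
resolution of $\cN(L)$ over $\cK\otimes_{\bF[U]}\cK^{\opp}$. Then
$\cX^{\alg}(L)$ is $U$-equivariantly homotopy equivalent to $P$, and so is every
$U$-equivariant model of $\cX(L;\scA)$.
\end{thm}

The bimodule $\cN(L)$ turns out to lie in a single parity. Hence the only
obstructions to Theorem~\ref{thm:formal} lie in the groups
$\Ext^n(\cN(L),\cN(L))$ with $n\ge3$ odd (Proposition~\ref{prop:criterion}).
Since the edges of the surgery square are localization maps, two short exact
sequences reduce these groups to $\Ext$ groups at the vertices
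(Proposition~\ref{prop:vanishing}). The latter are controlled by one observation
about towers (Lemma~\ref{lem:rigid}). The Koszul dual algebra is needed only to
read the definition of $\cX^{\alg}(L)$, and no lemma of \cite{CZZ} is used.

Deducing formality from the vanishing of obstruction groups is a standard
method, going back to Kadeishvili \cite{Kad}. Its closest earlier use is
\cite[Theorem~1.5]{HSZ}, which treats $\cCFL(L)$ over a polynomial ring. The
idea of combining parity with the decomposition of $\cHFL(L)$ into columns comes
from \cite{CZZSat}. Our contribution is to apply the method to the single
bimodule $\cN(L)$, over the ground ring $\bF[U]$, and to prove the resulting
vanishing statement.

\begin{rem}
The existence of a $U$-equivariant model for suitable arc systems is a separate
result of Zemke, announced in \cite[Theorem~1.3]{CZZ}. We neither use nor prove
it.
\end{rem}

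\section{Algebraic background}

\subsection{The surgery algebra}\label{sec:algebra}

Let $\bF=\Z/2$, and let $\I=\I_0\oplus\I_1$ be the product of two copies of
$\bF$. The surgery algebra is
\[
\cK=\cR_0\oplus\cR_1\oplus\cR_1\sigma\oplus\cR_1\tau,
\]
where $\cR_0=\I_0\cK\I_0=\bF[W,Z]$ and $\cR_1=\I_1\cK\I_1=\bF[U,T^{\pm1}]$. For
$\rho\in\{\sigma,\tau\}$, the element $\rho$ lies in $\I_1\cK\I_0$ and satisfies
$\rho\, a=\phi^\rho(a)\,\rho$ for $a\in\cR_0$, where
\[
\phi^\sigma(W^iZ^j)=U^iT^{j-i},\qquad \phi^\tau(W^iZ^j)=U^jT^{j-i}.
\]
Setting $U=WZ$ in $\cR_0$ makes $\cK$ an $\bF[U]$-algebra, which has an
$\bF[U]$-basis of monomials.

The map $\phi^\sigma$ is localization at $Z$, and $\phi^\tau$ is localization at
$W$. Therefore the functors
\begin{equation}\label{eq:functors}
\cK\I_a\otimes_{\cR_a}(-),\qquad (-)\otimes_{\cR_b}\I_b\cK,\qquad
(-)\otimes_{\phi^\rho}\cR_1
\end{equation}
are exact. Their right adjoints are $V\mapsto\I_aV$, $V\mapsto V\I_b$ and
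restriction along $\phi^\rho$, which are also exact. Hence each adjunction
extends from $\operatorname{Hom}$ to all $\Ext$ groups, for bimodules as well as
for modules.

Every right $\cK$-module $V$ has projective dimension at most $3$. Indeed, the
source of $V\I_1\otimes_{\cR_1}\I_1\cK\to V$ is induced from $\cR_1$, its kernel
and cokernel are induced from $\cR_0=\I_0\cK$, and both rings have global
dimension $2$.

\subsection{$DA$-bimodules}\label{sec:DA}

Let $\cX$ be an $(\I,\I)$-bimodule, and put $M=\cX\otimes_\I\cK$. This is a
projective right $\cK$-module. A $DA$-bimodule structure on $\cX$ is the same as
a left $A_\infty$-module structure
\[
m_{n+1}\colon\cK^{\otimes n}\otimes M\to M\qquad(n\ge0)
\]
whose operations are right $\cK$-linear: the usual map $\delta^1_{n+1}$ is the
restriction of $m_{n+1}$ to $\cX\otimes1$. Morphisms and homotopies are described
in the same way, and we pass freely between $\cX$ and $M$. We assume that
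$m_2(1,-)$ induces the identity on homology. This holds for any bimodule
homotopy equivalent to a strictly unital one.

Fix an integer $\ell$, which will be the linking number, and put
$\bH=(\Z+\ell/2)^2$. We give the two copies of $\cK$ the following Alexander
gradings:
\[
\begin{array}{c|cccc}
 & Z,\ T & W & U,\ \sigma & \tau\\ \hline
\text{left copy} & (1,0)&(-1,0)&(0,0)&(0,\ell)\\
\text{right copy} & (0,1)&(0,-1)&(0,0)&(-\ell,0).
\end{array}
\]
Our bimodules are graded by $\bH$. \emph{Throughout, module maps preserve the
Alexander grading, and $\Ext$ is computed in the category of graded modules and
such maps.} A $DA$-bimodule also carries a parity, for which $\cK$ is even and
$m_{n+1}$ has parity $n-1$. As in \cite{CZZ}, models of a bimodule are understood
to be graded, and equivalent to it as graded bimodules.

We do not complete $\cK$. Since $U$-equivariant maps preserve $U$-adic
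filtrations, the equivalences of Theorem~\ref{thm:formal} extend to the $U$-adic
completions.

Put $\cB=\cK\otimes_{\bF[U]}\cK^{\opp}$. If $\cX$ is $U$-equivariant, then
$\cN(\cX):=H_*(M)$ is a $\cB$-module. By a projective resolution of a
$\cB$-module we mean a resolution $\cdots\to P_1\to P_0$ by direct sums of
shifted copies of the modules $\cK\I_a\otimes_{\bF[U]}\I_b\cK$. As a right
module, each of these is a sum of copies of $\I_b\cK$. Hence $P=\bigoplus_nP_n$
is a $U$-equivariant $DA$-bimodule, with $P_n$ in parity $n$ and with $m_j=0$ for
$j>2$.

\subsection{A formality criterion}

The results of this subsection are standard; compare \cite[Section~2.4]{LOT} and
\cite[Section~3]{HSZ}. We give proofs because we need them over $\bF[U]$. All
bimodules and morphisms in this subsection are $U$-equivariant.

\begin{lem}\label{lem:whitehead}
A quasi-isomorphism of $DA$-bimodules is a homotopy equivalence.
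\end{lem}

\begin{proof}
It suffices to contract the mapping cone $C$. Since $C$ is acyclic, its module of
cycles $V$ fits into an exact sequence $0\to V\to C\to V\to0$ of right
$\cK$-modules. Thus $V$ is its own syzygy. It has finite projective dimension, so
it is projective and the sequence splits. This gives a right $\cK$-linear
contraction $h$ of $(C,m_1)$.

Viewing $h$ as a morphism of $DA$-bimodules, we have $\d(h)=\id+g$, where $g$ is
a cycle with $g_1=0$. The sum $\sum_{n\ge0}g^n$ is finite on any given number of
inputs, and $\id=\d\big(h\circ\sum_ng^n\big)$.
\end{proof}

\begin{lem}\label{lem:bar}
For every $DA$-bimodule $M$, there is a $DA$-bimodule $\widetilde M$ which is a
differential $\cB$-module, together with a quasi-isomorphism
$p\colon\widetilde M\to M$.
\end{lem}

\begin{proof}
Take the bar construction
$\widetilde M=\bigoplus_{n\ge0}\cK\otimes\cK^{\otimes n}\otimes M$, with tensor
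products over $\I[U]$. Its differential
\[
\begin{split}
d(a_0\otimes\cdots\otimes a_n\otimes x)
={}&\sum_{i=0}^{n-1}a_0\otimes\cdots\otimes a_ia_{i+1}\otimes\cdots\otimes x\\
&+\sum_{i=0}^{n}a_0\otimes\cdots\otimes a_i\otimes m_{n-i+1}(a_{i+1},\dots,a_n,x)
\end{split}
\]
is well defined because $M$ is $U$-equivariant. Set
\[
p_{k+1}(b_1,\dots,b_k,\ a_0\otimes\cdots\otimes a_n\otimes x)
=m_{k+n+2}(b_1,\dots,b_k,a_0,\dots,a_n,x).
\]
The $A_\infty$-relations for $M$ say that $p$ is a cycle. Filter the cone of
$p_1$ by the number of tensor factors. The first page of the spectral sequence is
the augmented bar complex of the unital module $H_*(M)$, which is exact. Hence
$p_1$ is a quasi-isomorphism.
\end{proof}

\begin{prop}\label{prop:criterion}
Suppose that $\cN=\cN(\cX)$ is even, and that $\Ext^n_\cB(\cN,\cN)=0$ for all odd
$n\ge3$. Then $\cX$ is homotopy equivalent to any projective resolution $(P,\d)$
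of $\cN$.
\end{prop}

\begin{proof}
By the two lemmas, it suffices to find a $\cB$-linear quasi-isomorphism
$P\to\widetilde M$. Let $f_0$ lift the augmentation $P_0\to\cN$ to the even
cycles of $\widetilde M$. We construct maps $f_n$ from $P_n$ to the part of
$\widetilde M$ of parity $n$, such that $df_n=f_{n-1}\d$.

Given $f_0,\dots,f_{n-1}$, the map $f_{n-1}\d$ takes values in cycles. It
therefore induces a map $o_n\colon P_n\to\cN$ with $o_n\d=0$. If $o_n=0$, then
$f_n$ exists since $P_n$ is projective. We have $o_1=0$ by the choice of $f_0$,
and $o_n=0$ for even $n$ because $\cN$ has no odd part. For odd $n\ge3$, the
hypothesis gives $o_n=g\d$ for some $g\colon P_{n-1}\to\cN$. Lift $g$ to the even
cycles of $\widetilde M$ and add the lift to $f_{n-1}$. This leaves $df_{n-1}$
unchanged and makes $o_n$ zero.

Each $f_n$ is altered at most once, and $f_0$ is never altered. Thus $\sum_nf_n$
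is a chain map which induces the identity of $\cN$.
\end{proof}

\section{Heegaard Floer background}

\subsection{The homology square}\label{sec:square}

Let $\cX$ be a $DA$-bimodule, and put $C_b=\cX\I_b\otimes_\bF\cR_b$. The
submodule of $M$ generated by $M\I_1=C_1$ is preserved by all right
$\cK$-linear maps. We therefore have an exact sequence of $DA$-bimodules
\begin{equation}\label{eq:filtration}
0\to C_1\otimes_{\cR_1}\I_1\cK\to M\to C_0\to0 .
\end{equation}
Write $\cH_b=H_*(C_b)$, which is a $(\cK,\cR_b)$-bimodule, and write
$\cH_{ab}=\I_a\cH_b$. The connecting homomorphism of \eqref{eq:filtration} is a
bimodule map
\[
\Psi\colon\cH_0\to\cH_1\otimes_{\cR_1}\I_1\cK=\cH_1\oplus\cH_1\sigma\oplus\cH_1\tau,
\qquad \Psi(x)=\Psi^\sigma(x)\,\sigma+\Psi^\tau(x)\,\tau .
\]
Here $\cH_1\rho$ is a shifted copy of $\cH_1$, on which $\cR_0$ acts from the
right through $\phi^\rho$. We call $(\cH_0,\cH_1,\Psi)$ the \emph{homology
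square} of $\cX$. Its isomorphism class depends only on the homotopy type of
$\cX$.

\begin{define}\label{def:type}
A homology square has \emph{L-space type} if the following hold.
\begin{itemize}
\item[(L1)] In each Alexander grading, each $\cH_{ab}$ is free of rank one over
$\bF[U]$. Moreover, $\cH_1$ is even.
\item[(L2)] For $\rho\in\{\sigma,\tau\}$ and $b\in\{0,1\}$, the left action of
$\cK$ and the map $\Psi^\rho$ induce isomorphisms
\[
\cR_1\rho\otimes_{\cR_0}\cH_{0b}\cong\cH_{1b}
\qquad\text{and}\qquad
\cH_0\otimes_{\phi^\rho}\cR_1\cong\cH_1\rho .
\]
\end{itemize}
\end{define}

\subsection{The link surgery bimodule}\label{sec:surgery}

Let $L=K_1\cup K_2\subset S^3$ have linking number $\ell$. Following \cite{CZZ},
we use the framing $(0,0)$. The surgery complex of $L$ consists of complexes
$\cC_{ab}$ over $\cR_a\otimes_\bF\cR_b$, chain maps
\[
\Phi^{\pm K_1}\colon\cC_{0b}\to\cC_{1b},\qquad
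\Phi^{\pm K_2}\colon\cC_{a0}\to\cC_{a1},
\]
and four diagonal homotopies. We need the following features of its construction,
which hold for every arc system. See \cite{MO} and
\cite[Sections~6--8]{ZemBordered}.
\begin{enumerate}
\item We have $\cC_{00}=\cCFL(L)$. The map $\Phi^{+K_i}$ is extension of scalars
along $\phi^\sigma$ in the $i$-th factor, followed by a homotopy equivalence. The
same holds for $\Phi^{-K_i}$ and $\phi^\tau$. The homologies of $\cC_{10}$,
$\cC_{01}$ and $\cC_{11}$ are $\cHFK(K_2)[T_1^{\pm1}]$, $\cHFK(K_1)[T_2^{\pm1}]$
and $\bF[U,T_1^{\pm1},T_2^{\pm1}]$.
\item Each $\cC_{ab}$ has an $\bH$-valued Alexander grading and Maslov gradings
$\gr_\ws\equiv\gr_\zs\pmod 2$. The maps $\Phi^{+K_i}$ preserve $\gr_\ws$ and the
Alexander grading. The maps $\Phi^{-K_1}$ and $\Phi^{-K_2}$ preserve $\gr_\zs$,
and have Alexander degrees $(0,\ell)$ and $(\ell,0)$. Each diagonal homotopy has
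odd Maslov degree, and has the Alexander degree of the composites which it
relates.
\item The bimodule $\cX(L;\scA)$ is strictly unital, has finitely many non-zero
operations, and satisfies $\I_aC_b=\cC_{ab}$. In its homology square, $\sigma$
and $\tau$ act on the left by $\Phi^{+K_1}$ and $\Phi^{-K_1}$, while
$\Psi^\sigma$ and $\Psi^\tau$ are induced by $\Phi^{+K_2}$ and $\Phi^{-K_2}$.
\end{enumerate}
Giving $\cC_{ab}$ the parity $\gr_\ws+b+1$ makes $\cX(L;\scA)$ graded in the
sense of Section~\ref{sec:DA}.

\begin{lem}\label{lem:link-type}
If $L$ is an L-space link, then the homology square of $\cX(L;\scA)$ has L-space
type.
\end{lem}

\begin{proof}
Condition (L2) follows from (1) and (3), since localization is exact. By the
large surgery formula \cite[Theorem~12.1]{MO}, we have $\cHFL(L,\s)\cong\bF[U]$
for every $\s\in\bH$. The generator $x_\s$ has $\gr_\ws=-2H_L(\s)$, where
$H_L\colon\bH\to\Z_{\ge0}$ is the $H$-function. Since $Z_i$ is injective and
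preserves $\gr_\ws$,
\[
Z_i\,x_\s=U^{H_L(\s)-H_L(\s+e_i)}\,x_{\s+e_i}.
\]
As $H_L\ge0$, all but finitely many of these maps along an increasing lattice
path are bijective. By (L2), each graded piece of the other three modules
$\cH_{ab}$ is a direct limit along such a path. It is therefore a copy of
$\bF[U]$ in even Maslov gradings, which gives (L1).
\end{proof}

\section{Tower modules}\label{sec:towers}

For $r\ge0$, put
\[
\cQ_r=\bF[U,W_1,Z_1,\dots,W_r,Z_r]/(W_1Z_1-U,\dots,W_rZ_r-U),
\]
graded by $\deg Z_i=-\deg W_i=e_i\in\Z^r$. Thus $\cQ_0=\bF[U]$, $\cQ_1=\cR_0$ and
$\cQ_2=\cR_0\otimes_{\bF[U]}\cR_0$.

\begin{define}
A \emph{tower module} is a $\cQ_r$-module $H$, graded by a translate of $\Z^r$,
such that every graded piece $H(\s)$ is free of rank one over $\bF[U]$.
\end{define}

The variables $W_i$ and $Z_i$ become units when $U$ is inverted. Hence $U^{-1}H$
is freely generated over $U^{-1}\cQ_r$ by the generator of any one piece $H(\s)$.

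The next lemma is the key point. For $r=1$, compare \cite[Lemma~5.19]{CZZSat}.

\begin{lem}\label{lem:rigid}
Every tower module $H$ satisfies $\Ext^1_{\cQ_r}(H,H)=0$.
\end{lem}

\begin{proof}
Consider an extension $0\to H\to E\to H\to0$. Since $E$ has no $U$-torsion, it
embeds in $U^{-1}E$. Lifting the generator of one piece $H(\s_0)$ to $E(\s_0)$
determines a section $\psi\colon U^{-1}H\to U^{-1}E$. Call $\s$ \emph{good} if
$\psi(H(\s))\subset E(\s)$, so that $\s_0$ is good.

The maps $Z_i$ and $W_i$ between two adjacent pieces of $H$ compose to $U$, which
is irreducible in $\bF[U]$. Hence one of them is bijective; call it
$a\colon H(\s)\to H(\s')$. By the five lemma, $a\colon E(\s)\to E(\s')$ is also
bijective. Since $a$ commutes with $\psi$ and is invertible on $U^{-1}E$, we see
that $\s$ is good if and only if $\s'$ is good. The lattice is connected, so
every $\s$ is good, and $\psi$ splits the extension.
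\end{proof}

\begin{lem}\label{lem:pd}
A tower module over $\cQ_1$ has projective dimension at most $1$.
\end{lem}

\begin{proof}
The module $U^{-1}H\cong\cQ_1[y]/(Uy-1)$ has a free resolution of length $1$, and
$\cQ_1$ has global dimension $2$. Thus the outer terms vanish in the exact
sequence
\[
\Ext^2(U^{-1}H,-)\to\Ext^2(H,-)\to\Ext^3(U^{-1}H/H,-).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:odd}
A tower module $H$ over $\cQ_2$ satisfies $\Ext^n_{\cQ_2}(H,H)=0$ for all odd $n$.
\end{lem}

\begin{proof}
Put $\cS=\bF[W_1,Z_1,W_2,Z_2]$ and $\cR=\bF[W_2,Z_2]$. We first show that
\begin{equation}\label{eq:ExtS}
\Ext^n_\cS(H,H)=0\quad\text{for }n\ge3.
\end{equation}
(This is essentially the vanishing behind the formality of $\cCFL(L)$ in
\cite{CZZSat,HSZ}.) Over $\cR$, the module $H$ is the direct sum of its columns
$H(s_1,\cdot)$. These are tower modules over $\cR\cong\cQ_1$, and distinct
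columns occupy distinct gradings. Lemmas~\ref{lem:rigid} and~\ref{lem:pd}
therefore give
\begin{equation}\label{eq:ExtR}
\Ext^1_\cR(H,H)=0\qquad\text{and}\qquad\Ext^n_\cR(H,-)=0\quad\text{for }n\ge2 .
\end{equation}
Let $G=\cS\otimes_\cR H$, so that $\Ext_\cS(G,-)=\Ext_\cR(H,-)$. The Koszul
complex of the operators $W_1\otimes1+1\otimes W_1$ and $Z_1\otimes1+1\otimes Z_1$
is an exact sequence
\[
0\to G\to G\{e_1\}\oplus G\{-e_1\}\to G\to H\to0,
\]
where braces denote grading shifts. The leftmost term is unshifted because the
degrees of $W_1$ and $Z_1$ cancel. For $n\ge3$, the groups $\Ext^n_\cS(G,H)$,
$\Ext^{n-1}_\cS(G\{\pm e_1\},H)$ and $\Ext^{n-2}_\cS(G,H)$ all vanish by
\eqref{eq:ExtR}. This proves \eqref{eq:ExtS}.

The ring $\cQ_2$ is the quotient of $\cS$ by $W_1Z_1+W_2Z_2$, a non-zero-divisor
of degree zero. Hence $\Ext^q_\cS(\cQ_2,H)$ is $H$ for $q=0,1$, and is zero
otherwise. The change of rings spectral sequence \cite[Chapter~XVI, \S5]{CE},
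\[
\Ext^p_{\cQ_2}\big(H,\Ext^q_\cS(\cQ_2,H)\big)\Rightarrow\Ext^{p+q}_\cS(H,H),
\]
thus has two rows, and yields exact sequences
\[
\Ext^{n-2}_{\cQ_2}(H,H)\to\Ext^n_{\cQ_2}(H,H)\to\Ext^n_\cS(H,H).
\]
The claim follows from \eqref{eq:ExtS} by induction on odd $n$, starting with
Lemma~\ref{lem:rigid}.
\end{proof}

\section{The candidate bimodule}\label{sec:candidate}

In this section, we recall the definition of $\cX^{\alg}(L)$ and read off its
homology square.

\subsection{The Koszul dual algebra}

The curved $dg$-algebra $\cK^!$ of \cite{ZemKoszul} is generated by letters
$w,z,\varphi_+,\varphi_-,s,t,\theta$, which are dual to
$W,Z,T,T^{-1},\sigma,\tau,U$. Its relations are quadratic. The letter $\theta$ is
central and has square zero, and the non-zero words of length two in the other
letters are
\[
wz,\quad zw,\quad\varphi_+\varphi_-,\quad\varphi_-\varphi_+,\quad
zs=s\varphi_+,\quad wt=t\varphi_- .
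\]
The differential is given by $\mu_1(\theta)=wz+zw$, and the curvature is
$\varphi_+\varphi_-+\varphi_-\varphi_+$.

The structure map of a $DD$-bimodule ${}^{\cK^!}\cY^{\cK}$ amounts to a family of
right $\cK$-linear endomorphisms $L_v$ of $\cY\otimes_\I\cK$, one for each word
$v$. Zemke constructs bimodules ${}^{\cK^!}\Co^{\cK}$ and ${}_{\cK}\Tr_{\cK^!}$,
both with underlying space $\I$, which have the following properties.
\begin{itemize}
\item[(K1)] The product $\Co\boxtimes\Tr$ equals the identity bimodule
\cite[Theorem~1.3]{ZemKoszul}. The structure map of $\Co$ pairs each letter with
its dual. Hence $\Tr\boxtimes\cY$ has $m_1=L_1$, and has $m_2(a,-)=L_v$ whenever
$a$ is dual to a letter $v$.
\item[(K2)] If $L_\theta=U$, and $L_v=0$ for all other words containing $\theta$,
then $\Tr\boxtimes\cY$ is strictly unital and $U$-equivariant
\cite[Corollary~5.8]{ZemKoszul}.
\item[(K3)] The bimodule $\Tr$ is homogeneous by its construction
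\cite[Section~3]{ZemKoszul}. That is, if an operation is non-zero on $i$
monomials of $\cK$ and $j$ words of $\cK^!$, then the words have total length
$i+j-1$, and the Alexander degrees of the inputs sum to zero. Here each letter
has degree opposite to that of its dual.
\end{itemize}

\subsection{The construction}

Let $L$ be a 2-component L-space link, and let $(\cH_0,\cH_1,\Psi)$ be the
homology square of $\cX(L;\scA)$. By definition,
$\cX^{\alg}(L)=\Tr\boxtimes\cY(L)$, where $\cY(L)$ is the following $DD$-bimodule
\cite[Section~5]{CZZ}.
\begin{enumerate}
\item In idempotent $(a,b)$, take the minimal free resolution over $\cR_b$ of
each column $\cH_{ab}(s_1,\cdot)$. This is a staircase complex, of length at most
one, when $b=0$. It is the column itself when $b=1$. The map $L_1$ is the sum of
the differentials of these resolutions and of two components weighted by $\sigma$
and $\tau$.
\item Those two components, and the maps $L_w$, $L_z$, $L_s$, $L_t$, are chain
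maps which are non-zero on the homology of each column. Their Alexander and
Maslov degrees are those of $\Psi^\sigma$, $\Psi^\tau$, and the left actions of
$W$, $Z$, $\sigma$, $\tau$, respectively.\footnote{In the Maslov degrees printed
for $L_s$ and $L_t$ in \cite[Section~5.2.1]{CZZ}, the sign of $s_1$ should be
reversed, in agreement with Sections~5.2.2 and~8.1 there. Our Alexander grading
is the one called $\sigma$-normalized in \cite{CZZ}.} The maps $L_{\varphi_\pm}$
are the identifications $T_1^{\pm1}$ between adjacent columns.
\item The maps $L_{wz}$, $L_{zw}$, $L_{zs}$, $L_{wt}$ raise the resolution degree
by one, and are null-homotopies of
\[
L_zL_w+U,\quad L_wL_z+U,\quad L_sL_z+L_{\varphi_+}L_s,\quad
L_tL_w+L_{\varphi_-}L_t .
\]
Finally, $L_\theta=U$, and all other $L_v$ are zero.
\end{enumerate}
Put $F=\cY(L)\otimes_\I\cK$. We grade $F=F_0\oplus F_1\oplus F_2$ by giving each
generator in idempotent $(a,b)$ its resolution degree plus $1-b$. Then $L_v$ has
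degree $n-1$ when $v$ has length $n$.

\begin{lem}\label{lem:candidate}
For any choices in the construction, $\cX^{\alg}(L)$ is a graded, strictly unital,
$U$-equivariant $DA$-bimodule with finitely many non-zero operations. Its homology
square is isomorphic to that of $\cX(L;\scA)$.
\end{lem}

\begin{proof}
The columns are torsion-free of rank one, so the maps in (2) are injective on
homology. Each $\cH_{ab}$ has dimension at most one in a given Alexander and
Maslov grading, so an injective map is determined by its degrees. Hence the maps
in (2) induce $\Psi^\sigma$, $\Psi^\tau$ and the left actions of the generators
of $\cK$.

For completeness, we check the $DD$-relation for $\cY(L)$. The terms whose word
contains $\theta$ cancel in pairs. Consider the coefficient of any other word, of
length $n$; it is an endomorphism of $F$ of degree $n-2$. For $n\le2$, its
components landing in $F_1\oplus F_2$ vanish by (1)--(3). Its component landing in
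$F_0$ vanishes because the corresponding relation holds on homology, and the
resolutions with $b=1$ have zero differential. For $n\ge3$, note that there is no
non-zero right $\cK$-linear map from $F_0$ to $F_1\oplus F_2$. The only possible
coefficient is therefore a map $F_1\to F_2$, with $n=3$. It commutes with $L_1$,
since the relations for shorter words hold. As $L_1$ is injective on $F_2$, it is
zero.

By (K3), the operation $m_{n+1}$ of $\Tr\boxtimes\cY(L)$ preserves the Alexander
grading and has degree $n-1$ on $F$. This supplies the parity, and shows that
$m_{n+1}=0$ for $n>3$. The remaining claims follow from (K2), (K1) and the first
paragraph.
\end{proof}

\section{Proof of the equivalence}

\begin{prop}\label{prop:vanishing}
Let $\cX$ be a $U$-equivariant $DA$-bimodule whose homology square has L-space
type. Then $\cN=\cN(\cX)$ is even and is isomorphic to $\coker\Psi$. Moreover,
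$\Ext^n_\cB(\cN,\cN)=0$ for all odd $n\ge3$.
\end{prop}

\begin{proof}
Put $E_b=\cH_b\otimes_{\cR_b}\I_b\cK$, so that $E_0=\cH_0$. The map $\Psi^\sigma$
is localization at $Z$ by (L2), and $\cH_0$ has no $WZ$-torsion by (L1). Hence
$\Psi$ is injective, and \eqref{eq:filtration} gives an exact sequence
\begin{equation}\label{eq:right}
0\to E_0\xrightarrow{\ \Psi\ }E_1\to\cN\to0 .
\end{equation}
This proves the first claim.

Abbreviate $\Ext^n(V,V)$ to $e^n(V)$. We compute this over $\cR_a\otimes\cR_b$
for $V=\cH_{ab}$, over $\cK\otimes\cR_b$ for $V=\cH_b$, and over $\cB$ for
$V=\cN$. All tensor products of algebras are over $\bF[U]$.

\emph{Step 1: the vertices.} The ring $\cR_a\otimes\cR_b$ is obtained from
$\cQ_{2-a-b}$ by adjoining $a+b$ invertible variables $T_i$. Fixing the
corresponding Alexander gradings is an equivalence of categories of graded
modules, and by (L1) it takes $\cH_{ab}$ to a tower module over $\cQ_{2-a-b}$. A
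tower module over $\cQ_0$ is free. Lemmas~\ref{lem:rigid}, \ref{lem:pd}
and~\ref{lem:odd} therefore give
\begin{equation}\label{eq:vertices}
\begin{aligned}
e^n(\cH_{ab})&=0&&\text{for $n\ge1$ and $(a,b)\ne(0,0)$},\\
e^n(\cH_{00})&=0&&\text{for odd $n$}.
\end{aligned}
\end{equation}

\emph{Step 2: the left action.} By (L2), we have
$\cK\I_0\otimes_{\cR_0}\cH_{0b}\cong\cH_{0b}\oplus\cH_{1b}\oplus\cH_{1b}$, and the
action map to $\cH_b=\cH_{0b}\oplus\cH_{1b}$ is the identity on each summand. Its
kernel is the diagonal copy of $\cH_{1b}$. Since $\cK\I_1=\cR_1$, we obtain an
exact sequence
\[
0\to\cK\I_1\otimes_{\cR_1}\cH_{1b}\to\cK\I_0\otimes_{\cR_0}\cH_{0b}\to\cH_b\to0 .
\]
Applying $\Ext(-,\cH_b)$ and the first adjunction in \eqref{eq:functors} gives
exact sequences
\[
e^{n-1}(\cH_{1b})\to e^n(\cH_b)\to e^n(\cH_{0b}).
\]
By \eqref{eq:vertices}, we conclude that
\begin{equation}\label{eq:edges}
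e^n(\cH_1)=0\quad\text{for }n\ge2,\qquad
e^n(\cH_0)=0\quad\text{for odd }n\ge3 .
\end{equation}

\emph{Step 3: the right action.} We have $\cN\I_1=\cH_1$, $E_0\I_0=\cH_0$ and
$E_1\I_0=\cH_1\sigma\oplus\cH_1\tau$. The second adjunction in
\eqref{eq:functors} thus gives
\[
\Ext^n_\cB(E_1,\cN)=e^n(\cH_1),\qquad\Ext^n_\cB(E_0,E_0)=e^n(\cH_0).
\]
Together with the third adjunction and (L2), it also gives
\[
\Ext^n_\cB(E_0,E_1)=\bigoplus_{\rho\in\{\sigma,\tau\}}
\Ext^n_{\cK\otimes\cR_0}(\cH_0,\cH_1\rho)=e^n(\cH_1)^{\oplus2}.
\]
Applying $\Ext_\cB(E_0,-)$ and $\Ext_\cB(-,\cN)$ to \eqref{eq:right}, we obtain
exact sequences
\begin{gather*}
e^{n-1}(\cH_1)^{\oplus2}\to\Ext^{n-1}_\cB(E_0,\cN)\to e^n(\cH_0),\\
\Ext^{n-1}_\cB(E_0,\cN)\to e^n(\cN)\to e^n(\cH_1).
\end{gather*}
Let $n\ge3$ be odd. By \eqref{eq:edges}, the first sequence shows that
$\Ext^{n-1}_\cB(E_0,\cN)=0$, and the second then shows that $e^n(\cN)=0$.
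\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:formal} and~\ref{thm:main}]
Let $\cX$ be either $\cX^{\alg}(L)$ or a $U$-equivariant model of $\cX(L;\scA)$.
By Lemmas~\ref{lem:link-type} and~\ref{lem:candidate}, $\cX$ is $U$-equivariant,
and its homology square is that of $\cX(L;\scA)$, which has L-space type.
Proposition~\ref{prop:vanishing} shows that $\cN(\cX)\cong\coker\Psi\cong\cN(L)$,
and that the hypotheses of Proposition~\ref{prop:criterion} hold. Hence $\cX$ is
$U$-equivariantly homotopy equivalent to $P$. This proves
Theorem~\ref{thm:formal}. If a $U$-equivariant model exists, we obtain
$\cX(L;\scA)\simeq P\simeq\cX^{\alg}(L)$, which is Theorem~\ref{thm:main}.
\end{proof}

\section{Relating bounded and unbounded equivalences}

The proof of Theorem~\ref{thm:main} is now complete. In this supplementary
section, we recover its $DD$ form as well \cite[Theorem~7.4]{CZZ}. Call a
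$DA$-bimodule or a morphism \emph{bounded} if it has only finitely many non-zero
components. Bounded bimodules and morphisms can be tensored with $\Co$ without
completing $\cK^!$.

\begin{prop}\label{prop:bounded}
If two bounded, strictly unital $DA$-bimodules over $(\cK,\cK)$ are homotopy
equivalent, then the maps and homotopies can be chosen to be bounded.
\end{prop}

\begin{proof}
Here we impose no equivariance, and form bar constructions over $\I$.
Lemmas~\ref{lem:whitehead} and~\ref{lem:bar} hold with the same proofs, with
$\cK\otimes_\bF\cK^{\opp}$ in place of $\cB$. The bar construction is a
$dg$-functor, and it takes every morphism to one with a single component. It thus
suffices to show that the cone $C$ of $p\colon\widetilde M\to M$ has a bounded
contraction whenever $M$ is bounded and strictly unital. This cone is bounded,
strictly unital and contractible, so $\widetilde C$ has a bounded contraction. It
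remains to factor $\id_C$ through $\widetilde C$ by bounded cycles, up to a
bounded homotopy.

The formula $i_{n+1}(a_1,\dots,a_n,x)=1\otimes a_1\otimes\cdots\otimes a_n\otimes x$
defines an unbounded cycle $i\colon C\to\widetilde C$ with $p\circ i=\id_C$. To
truncate it, write $\widetilde C=\mathrm{Bar}\boxtimes C$, where $\mathrm{Bar}$ is
the bar resolution of $\cK$ over $\cK\otimes_\bF\cK^{\opp}$. In the exact sequence
\[
0\to\I_1\cK\I_0\to\cK\I_0\oplus\I_1\cK\to\cK\to0,
\]
the three ideals are induced from modules over rings $\cR_a\otimes_\bF\cR_b$,
which have global dimension $4$. Hence $\cK$ has a projective resolution of
length at most $5$. There is therefore a degree one endomorphism $h$ of
$\mathrm{Bar}$ such that $e=\id+\d(h)$ vanishes in degrees above $5$.

Since $C$ is bounded, $e\boxtimes\id$ and $p$ vanish on all sufficiently long
tensors, and $h\boxtimes\id$ shortens tensors by a bounded amount. Consequently
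$j=(e\boxtimes\id)\circ i$ and $k=p\circ(h\boxtimes\id)\circ i$ are bounded, and
$p\circ j=\id_C+\d(k)$.
\end{proof}

Proposition~\ref{prop:bounded} applies to $\cX(L;\scA)$ and $\cX^{\alg}(L)$. Under
the hypotheses of Theorem~\ref{thm:main}, tensoring with $\Co$ and using (K1)
therefore gives $\Co\boxtimes\cX(L;\scA)\simeq\cY(L)$ over the uncompleted
algebra $\cK^!$.

\section{An example}

Consider the Whitehead link of \cite[Section~8]{CZZ}, for which $\ell=0$. Its
$H$-function is $\max(0,-s_1)+\max(0,-s_2)$, except that the value at the origin
is $1$. Thus $\cH_{00}$ is the ideal $(W_1,Z_1,W_2,Z_2)\subset\cQ_2$, and
$\cH_{ab}=\cR_a\otimes_{\bF[U]}\cR_b$ at the other three vertices. For
$\rho\in\{\sigma,\tau\}$, the left action of $\rho$ is $\phi^\rho\otimes\id$, and
$\Psi^\rho=\id\otimes\phi^\rho$. By Theorem~\ref{thm:formal}, every
$U$-equivariant model of the surgery bimodule of this link is homotopy equivalent
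to a projective resolution of the cokernel of this map $\Psi$.

\begin{thebibliography}{CZZ26}

\bibitem[BLZ22]{BLZ} M.~Borodzik, B.~Liu and I.~Zemke, \emph{Lattice homology,
formality, and plumbed L-space links}, arXiv:2210.15792.

\bibitem[CE56]{CE} H.~Cartan and S.~Eilenberg, \emph{Homological algebra},
Princeton University Press, 1956.

\bibitem[CZZ24]{CZZSat} D.~Chen, I.~Zemke and H.~Zhou, \emph{L-space satellite
operators and knot Floer homology}, arXiv:2412.05755.

\bibitem[CZZ26]{CZZ} D.~Chen, I.~Zemke and H.~Zhou, \emph{The link surgery modules
of 2-component L-space links}, arXiv:2601.00253.

\bibitem[GN15]{GN} E.~Gorsky and A.~N\'emethi, \emph{Lattice and Heegaard Floer
homologies of algebraic links}, Int. Math. Res. Not. (2015), no.~23, 12737--12780.

\bibitem[HSZ26]{HSZ} K.~Hendricks, M.~Stoffregen and I.~Zemke, \emph{Link Floer
homology, nonformality, and the Borromean rings}, arXiv:2608.25295.

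\bibitem[Kad88]{Kad} T.~Kadeishvili, \emph{The structure of the
$A(\infty)$-algebra, and the Hochschild and Harrison cohomologies}, Trudy Tbiliss.
Mat. Inst. Razmadze \textbf{91} (1988), 19--27.

\bibitem[LOT15]{LOT} R.~Lipshitz, P.~Ozsv\'ath and D.~Thurston, \emph{Bimodules in
bordered Heegaard Floer homology}, Geom. Topol. \textbf{19} (2015), 525--724.

\bibitem[MO10]{MO} C.~Manolescu and P.~Ozsv\'ath, \emph{Heegaard Floer homology
and integer surgeries on links}, arXiv:1011.1317.

\bibitem[OS05]{OSLens} P.~Ozsv\'ath and Z.~Szab\'o, \emph{On knot Floer homology
and lens space surgeries}, Topology \textbf{44} (2005), 1281--1300.

\bibitem[OS08]{OSLinks} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks, link
invariants and the multi-variable Alexander polynomial}, Algebr. Geom. Topol.
\textbf{8} (2008), 615--692.

\bibitem[Zem21]{ZemBordered} I.~Zemke, \emph{Bordered manifolds with torus boundary
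and the link surgery formula}, arXiv:2109.11520.

\bibitem[Zem23]{ZemExact} I.~Zemke, \emph{A general Heegaard Floer surgery
formula}, arXiv:2308.15658.

\bibitem[Zem25]{ZemKoszul} I.~Zemke, \emph{Koszul duality and the link surgery
formula}, arXiv:2507.09964.

\end{thebibliography}

\end{document}
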